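\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bw}{\textstyle\bigwedge}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

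\begin{document}

\title{Matrix factorizations of the generic determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the factorizations of $\det(X)\cdot I_n$ into two homogeneous polynomial matrices, where $X$ is the generic $n\times n$ matrix over $\C$. More generally, we prove that a non-free graded maximal Cohen--Macaulay module over the generic determinant which is generated in one degree has at least $n$ generators, and we list those with exactly $n$. This lets us answer a question of Bergman, who asked whether five standard factorizations account for all maximal factorizations of $\det(X)\cdot I_n$ when $n$ is odd. They do if no cancellation of terms of degree greater than $n$ occurs in the product. Without this hypothesis they do not, for any odd $n\geq 5$. The proofs rest on a sharp bound for the locus along which a hypersurface of given degree is tangent to the variety of singular matrices, together with an analysis of the case of equality.
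\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Cramer's rule $X\cdot\adj(X)=\det(X)\cdot I_n$ is the basic example of a matrix factorization in the sense of Eisenbud \cite{eisenbud}. Bergman \cite{bergman} proved that in characteristic zero the adjugate of the generic matrix $X$ cannot be factored further when $n$ is odd, and Buchweitz and Leuschke \cite{BL} found that it can when $n\geq4$ is even. In \cite[Section~7]{bergman}, Bergman posed the broader problem of describing all the factorizations of $\det(X)\cdot I_n$, and asked whether for odd $n$ there are any besides the evident ones (see also the introduction of \cite{BL}). In this paper we answer his question, and we classify the homogeneous factorizations into two factors for every $n$. Along the way we prove the following:
\begin{itemize}
\item The determinant has no non-trivial homogeneous matrix factorization of size less than $n$. By contrast, it has an inhomogeneous one of size $4$ for every $n\geq 3$.
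\item A hypersurface of degree $d<n$ is tangent to the determinantal hypersurface only in codimension at least $2(n-d)$, and equality forces its equation to have a very restricted shape.
\item The generic Pfaffian has essentially one non-trivial homogeneous matrix factorization of minimal size.
\end{itemize}

We first fix some notation. Throughout, $n\geq 2$, $S=\C[x_{ij}]$ is the coordinate ring of the space $M=\C^{n\times n}$, and
\[X=(x_{ij}),\qquad \Delta=\det(X),\qquad R=S/(\Delta).\]
We write $O_p\subset M$ for the set of matrices of rank $p$. A \defi{matrix factorization of size $m$} is a pair $(\ph,\psi)$ of $m\times m$ matrices over $S$, with $m\geq1$, such that
\[\ph\psi=\psi\ph=\Delta\cdot I_m.\]
We call it \defi{column-homogeneous}, with degrees $d_1,\dots,d_m$, if the $j$th column of $\ph$ consists of forms of degree $d_j$. The $j$th row of $\psi=\Delta\ph^{-1}$ then consists of forms of degree $n-d_j$. Such a factorization is \defi{reduced} if $0<d_j<n$ for all $j$. The homogeneous factorizations are those with $d_1=\dots=d_m$.

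\begin{example}\label{ex:symplectic}
Besides $(X,\adj(X))$ and its transpose, there are the following examples, which come from \cite{BL}. Let $n\geq4$ be even, let $J$ be an invertible skew-symmetric complex matrix, and let $\Theta$ be $XJX^T$ or $X^TJX$. Then $\Theta$ is skew-symmetric and $\Pf(\Theta)=\Pf(J)\cdot\Delta$. Since $\Pf(\Theta)\cdot\Theta^{-1}$ has polynomial entries, $(\Theta,\Delta\Theta^{-1})$ is a homogeneous factorization of size $n$.
\end{example}

\begin{theorem}\label{thm:main}
Let $(\ph,\psi)$ be a reduced column-homogeneous matrix factorization of $\Delta$ of size $m$.
\begin{itemize}
\item[(a)] We have $m\geq n$.
\item[(b)] If $m=n$, then one of $\ph,\psi$ is equal to $P\Theta Q$, where $P,Q\in\GL_n(\C)$ and either
\begin{itemize}
\item[(i)] $\Theta=X$ or $\Theta=X^T$; or
\item[(ii)] $n\geq4$ is even, and $\Theta=XJX^T$ or $\Theta=X^TJX$ with $J$ as in Example~\ref{ex:symplectic}.
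\end{itemize}
\end{itemize}
\end{theorem}

By \cite{eisenbud}, the cokernels of column-homogeneous factorizations are exactly the graded maximal Cohen--Macaulay $R$-modules generated in degree zero. So a non-free module of this kind needs at least $n$ generators, and part (b) lists those with $n$ generators, whatever their rank.

The modules of rank one were classified by Bruns (see \cite{BV} and \cite[Section~4]{BL}), and their extensions by Buchweitz and Leuschke. For linear $\ph$, part (b) is the theorem of Frobenius on linear maps preserving the determinant. The minimal size of a matrix factorization is the subject of a conjecture of Buchweitz, Greuel and Schreyer \cite{BGS} (see also \cite{erman}). Their bound depends only on the codimension of the singular locus, so for $\Delta$ it does not grow with $n$. A diagonal entry of $\ph\psi$ expresses $\Delta$ as a sum of $m$ products, so the results of Chen and Zhao \cite{CZ} on the strength of $\Delta$ give $m\geq n$ when $n$ is prime, and $m\geq(1-o(1))n^{0.475}$ in general. These bounds apply to all reduced graded factorizations. Theorem~\ref{thm:main} does not cover graded modules with generators in several degrees, and we do not know whether it extends to them.

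We now turn to Bergman's question. Consider a factorization
\begin{equation}\label{eq:many}
\Delta\cdot I_n=\ph_1\ph_2\cdots\ph_s
\end{equation}
into non-invertible $n\times n$ matrices over $S$. It is \defi{maximal} if no $\ph_t$ is a product of two non-invertible matrices. A \defi{perturbation} of it is obtained by replacing each $\ph_t$ with $Q_{t-1}^{-1}\ph_tQ_t$, where $Q_t\in\GL_n(S)$ and $Q_0=Q_s$. Let $E_i$ be the diagonal matrix with $\Delta$ in position $i$ and $1$ in the other diagonal positions. The five \defi{standard} factorizations are
\begin{equation}\label{eq:five}
X\cdot\adj(X),\quad \adj(X)\cdot X,\quad X^T\cdot\adj(X^T),\quad \adj(X^T)\cdot X^T,\quad E_1E_2\cdots E_n.
\end{equation}
Bergman asked whether, for odd $n$, every maximal factorization is a perturbation of a standard one. He observed that the known examples are \defi{without cancellation}, in the sense that every product of entries
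\[(\ph_1)_{i_0i_1}(\ph_2)_{i_1i_2}\cdots(\ph_s)_{i_{s-1}i_s}\]
has degree at most $n$. He also asked whether this can always be arranged by a perturbation.

\begin{theorem}\label{thm:bergman}
Suppose that $n$ is odd.
\begin{itemize}
\item[(a)] Every maximal factorization of $\Delta\cdot I_n$ without cancellation is a perturbation of a standard one.
\item[(b)] If $n\geq5$, then there is a maximal factorization of $\Delta\cdot I_n$ which is not a perturbation of a standard one. Consequently, none of its perturbations is without cancellation.
\end{itemize}
\end{theorem}

Thus both questions have a negative answer as stated, while the list \eqref{eq:five} is complete within the class that Bergman singled out. No homogeneity is assumed in (a). Part (b) is a short explicit construction, and most of the work goes into Theorem~\ref{thm:main}, from which (a) follows.

Theorem~\ref{thm:main} in turn comes from a statement about a single polynomial. For $f\in S$ we write $\nabla f=(\partial f/\partial x_{ij})$, and we define the \defi{tangency locus}
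\[\Tan(f)=\{A\in O_{n-1}: \nabla f(A)\text{ is a non-zero multiple of }\nabla\Delta(A)\}.\]
If $f$ is a form, then it vanishes on $\Tan(f)$ by Euler's formula. Given alternating $d$-forms $\eps,\omega$ on $\C^n$, with coordinates $\eps_I,\omega_K$ indexed by $d$-element subsets of $\{1,\dots,n\}$, we put
\[[\eps\,|\,\omega]=\sum_{I,K}\eps_I\,\omega_K\det(X_{I,K}).\]
A form of degree $d$ is \defi{special} if it equals $[\eps\,|\,\omega]$ with at least one of $\eps,\omega$ decomposable. We count $0$ as decomposable.

\begin{theorem}\label{thm:tangency}
Let $f\in S$ be a form of degree $d$, where $0<d<n$, and let $W$ be an irreducible component of $\Tan(f)$.
\begin{itemize}
\item[(a)] The codimension of $W$ in $O_{n-1}$ is at least $2(n-d)$.
\item[(b)] If it is equal to $2(n-d)$, then $f$ is special.
\end{itemize}
\end{theorem}

\begin{example}
Let $f$ be the upper left $d\times d$ minor. Then $\Tan(f)$ is a dense open subset of the set of $A\in O_{n-1}$ whose left and right kernels are supported on the first $d$ coordinates. Its codimension is $2(n-d)$, so the bound is sharp for all $d$.
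\end{example}

Theorem~\ref{thm:tangency} is reminiscent of Zak's theorem on tangencies \cite{zak}. Its proof uses the second variation of a Hermitian norm, in the tradition of Andreotti and Frankel \cite{AF}. The directions that matter are the $2(n-1)$ directions which move the two kernels of a singular matrix. They also underlie the Hessian bound of Mignon and Ressayre \cite{MR}.

\medskip

\noindent{\bf Proof strategy.} Let $(\ph,\psi)$ be as in Theorem~\ref{thm:main}, and let $\rho$ be the corank of $\ph$ along $O_{n-1}$.
\begin{enumerate}
\item Prescribing a left and a right kernel vector $x,y$ for $\ph$ imposes at most $2(m-\rho)$ conditions on a point of $O_{n-1}$. Where they hold, the gradient of $x^T\ph y$ is a multiple of $\nabla\Delta$.
\item Comparing with Theorem~\ref{thm:tangency}(a), we get $m-\rho\geq n-d$ whenever some kernel vector involves only columns of degree at most $d$.
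\item The normality of $R$ provides a value of $d$ for which this applies both to $\ph$ and, with $n-d$ in place of $d$, to $\psi^T$. Hence
\[n=(n-d)+d\leq(m-\rho)+\rho=m.\]
\item If $m=n$, then all of these estimates are sharp. Theorem~\ref{thm:tangency}(b) shows that the degrees $d_j$ coincide and that every $x^T\ph y$ is special. The classification is then a problem in multilinear algebra.
\end{enumerate}

\medskip

\noindent{\bf Organization.} Section~\ref{sec:prelim} collects the facts we need on matrix factorizations and alternating forms. We prove Theorem~\ref{thm:tangency} in Section~\ref{sec:tangency}, Theorem~\ref{thm:main} in Section~\ref{sec:homogeneous}, and Theorem~\ref{thm:bergman} in Section~\ref{sec:odd}. Section~\ref{sec:pfaffian} treats the Pfaffian.

\section{Preliminaries}\label{sec:prelim}

We use the following standard facts, for which see \cite{BV}. The ideal of $\ol{O}_{d-1}$ is generated by the $d\times d$ minors of $X$. The hypersurface $\ol{O}_{n-1}=\{\Delta=0\}$ is normal, its smooth locus is $O_{n-1}$, and the complement of $O_{n-1}$ in it has codimension three. For $A\in O_{n-1}$ we have $\nabla\Delta(A)=uv^T$, where $u,v$ are non-zero vectors with $u^TA=0$ and $Av=0$.

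\subsection{Matrix factorizations}

Let $(\ph,\psi)$ be a matrix factorization of size $m$. Since $\Delta$ is irreducible, we have
\begin{equation}\label{eq:rho}
\det(\ph)=c\cdot\Delta^\rho\qquad\text{for some }c\in\C^*\text{ and }0\leq\rho\leq m.
\end{equation}
The pair $(\psi^T,\ph^T)$ is again a matrix factorization, with $m-\rho$ in place of $\rho$. If $(\ph,\psi)$ is column-homogeneous with degrees $d_j$, then so is $(\psi^T,\ph^T)$, with degrees $n-d_j$.

Part (b) of the next lemma extends the usual description of the tangent hyperplanes of a determinantal hypersurface by kernel vectors.

\begin{lemma}\label{lem:smooth}
Let $A\in O_{n-1}$.
\begin{itemize}
\item[(a)] We have $\ker\ph(A)=\im\psi(A)$, of dimension $\rho$, and $\ker\psi(A)=\im\ph(A)$.
\item[(b)] If $x\in\C^m$ and $y\in S^m$ satisfy $x^T\ph(A)=0$ and $\ph(A)y(A)=0$, then $\nabla(x^T\ph y)(A)$ is a multiple of $\nabla\Delta(A)$. Given such a $y$ with $y(A)\neq0$, one can choose $x$ so that the multiple is non-zero.
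\end{itemize}
\end{lemma}

\begin{proof}
Restrict to a line through $A$ transverse to $O_{n-1}$, so that $\Delta$ is a local parameter at $A$. The Smith normal form of $\ph$ over the local ring has only the diagonal entries $1$ and $\Delta$, and by \eqref{eq:rho} the latter occurs $\rho$ times. This gives (a).

For (b), write $y(A)=\psi(A)w$. Multiply the identity $d\ph\cdot\psi+\ph\cdot d\psi=d\Delta\cdot I_m$ by $x^T$ on the left and by $w$ on the right. Using $x^T\ph(A)=0$, we find that at the point $A$
\[d(x^T\ph y)=x^T\cdot d\ph\cdot y(A)=(x^Tw)\cdot d\Delta.\]
If $y(A)\neq0$ then $w\notin\im\ph(A)$, so some $x$ in the left kernel of $\ph(A)$ has $x^Tw\neq0$.
\end{proof}

\begin{lemma}\label{lem:split}
Suppose that $(\ph,\psi)$ is column-homogeneous, and that exactly $m'>0$ of its degrees satisfy $0<d_j<n$. Then there is a reduced column-homogeneous factorization of size $m'$.
\end{lemma}

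\begin{proof}
If $d_j=0$, then constant row operations turn the $j$th column of $\ph$ into the $j$th basis vector. We can use it to clear the rest of the $j$th row, without changing the degrees of the other columns. Deleting the $j$th row and column leaves a column-homogeneous factorization with the remaining degrees. If $d_j=n$, we apply the same operation to $(\psi^T,\ph^T)$.
\end{proof}

\subsection{Alternating forms}

Let $V$ be a finite-dimensional complex vector space. We write $\iota_a$ for contraction with $a\in V$. By the classical description of linear spaces on Grassmannians \cite[Lecture~6]{harris}, if $0<d<\dim V$ and $E\subseteq\bw^dV^*$ is a linear subspace consisting of decomposable forms, then
\begin{equation}\label{eq:two-types}
E\subseteq\gamma\wedge V^*\qquad\text{or}\qquad E\subseteq\bw^d\Gamma,
\end{equation}
where $\gamma\in\bw^{d-1}V^*$ is non-zero and decomposable, and $\Gamma\subseteq V^*$ has dimension $d+1$. In particular,
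\begin{equation}\label{eq:dim-E}
\dim E\leq\max(\dim V-d+1,\ d+1).
\end{equation}
Part (a) below is a known form of the Pl\"ucker relations \cite{EM}, and we include its short proof.

\begin{lemma}\label{lem:forms}
Let $\omega\in\bw^dV^*$ with $d\geq2$.
\begin{itemize}
\item[(a)] If $\omega(b_1,\dots,b_{d-2},-,-)$ has rank at most two for all $b_i\in V$, then $\omega$ is decomposable.
\item[(b)] If $3\leq d<\dim V$, then $\omega(b_1,\dots,b_{d-1},-)=0$ for some linearly independent $b_1,\dots,b_{d-1}$.
\item[(c)] If $d\leq\dim V-3$, then $\omega$ restricts to zero on some subspace of dimension $d+1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The case $d=2$ is clear. For $d\geq3$ we may assume that $\omega\neq0$ and, by induction, that the space $E=\{\iota_a\omega:a\in V\}$ consists of decomposable $(d-1)$-forms. If $\dim E\leq d$, then $\omega$ descends to a quotient of $V$ of dimension at most $d$, so it is decomposable. Otherwise, by \eqref{eq:two-types} there is a non-zero $\ell\in V^*$ with $\ell\wedge\iota_a\omega=0$ for all $a$, that is, $\iota_a(\ell\wedge\omega)=\ell(a)\,\omega$. Let $a$ run through a basis, wedge with the dual basis vectors, and sum. This gives $(d+1)\,\ell\wedge\omega=\ell\wedge\omega$. Hence $\ell\wedge\omega=0$, and so $\ell(a)\,\omega=0$ for all $a$, a contradiction.

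(b) After contracting with $d-3$ independent vectors and passing to the quotient by their span, we may assume that $d=3$ and $N=\dim V\geq4$. We need a vector $b\neq0$ such that $\iota_b\omega$ is degenerate on $V/\C b$. If $N$ is even, then any $b$ will do. If $N$ is odd, fix a volume form $\vol$. The $(N-1)$-form $(\iota_b\omega)^{\wedge(N-1)/2}$ is killed by $\iota_b$, so it equals $p(b)\cdot\iota_b\vol$ for a homogeneous polynomial $p$ of degree $(N-3)/2\geq1$. Take $b$ to be a non-trivial zero of $p$.

(c) We may assume that $\dim V=d+3$. Apply (b) to the $3$-form $(\ell,\ell',\ell'')\mapsto(\ell\wedge\ell'\wedge\ell''\wedge\omega)/\vol$ on $V^*$. We get independent $\ell,\ell'$ with $\ell\wedge\ell'\wedge\omega=0$, and then $\omega$ vanishes on $\ker\ell\cap\ker\ell'$.
\end{proof}

\subsection{Linear combinations of minors}\label{subsec:minors}

From now on $V=\C^n$, and elements of both $V$ and $V^*$ are written as column vectors. The map $\eps\otimes\omega\mapsto[\eps\,|\,\omega]$ identifies $\bw^dV^*\otimes\bw^dV^*$ with the span of the $d\times d$ minors of $X$. By the Cauchy--Binet formula, for vectors $a_i,b_i\in V$ we have
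\begin{equation}\label{eq:CB}
[\eps\,|\,\omega]\Big(\sum_i a_ib_i^T\Big)=\sum_{i_1<\dots<i_d}\eps(a_{i_1},\dots,a_{i_d})\cdot\omega(b_{i_1},\dots,b_{i_d}),
\end{equation}
and for $\ell_i\in V^*$ we have
\begin{equation}\label{eq:decomposable}
[\ell_1\wedge\dots\wedge\ell_d\,|\,\omega](A)=\omega(A^T\ell_1,\dots,A^T\ell_d).
\end{equation}
The forms $[\eps\,|\,\omega]$ with $\eps$ decomposable make up the cone over a projective variety, and likewise for $\omega$. The set of special forms is the union of these two closed sets, and the substitution $X\mapsto X^T$ exchanges them.

\section{Hypersurfaces tangent to the determinant}\label{sec:tangency}

In this section we prove Theorem~\ref{thm:tangency}. We put $k=d-1$, so that the entries of $\nabla f$ are forms of degree $k$. We work on the variety
\[Z=\{(A,[u],[v])\in M\times\PP^{n-1}\times\PP^{n-1}: u^TA=0,\ Av=0\}.\]
It is a vector bundle over $\PP^{n-1}\times\PP^{n-1}$, hence smooth, and it contains $O_{n-1}$ as a dense open subset. Let $\widetilde W$ be the closure of $W$ in $Z$. It is stable under scaling $A$, and by continuity
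\begin{equation}\label{eq:rank-one}
\nabla f(A)\in\C\cdot uv^T\qquad\text{for all }(A,[u],[v])\in\widetilde W.
\end{equation}

\subsection{The proof of Theorem~\ref{thm:tangency}(a)}\label{subsec:max}

We use the standard Hermitian norms on vectors and matrices, so that $\|A\|^2=\sum|A_{ij}|^2$. The function
\[h=\frac{\|\nabla f(A)\|^2}{\|A\|^{2k}}\]
on $\widetilde W\cap\{A\neq0\}$ is invariant under scaling, and $\widetilde W\cap\{\|A\|=1\}$ is compact. So $h$ attains its maximum at a point $p=(A_0,[u_0],[v_0])$ with $\|A_0\|=1$, and this maximum is positive. After unitary changes of the row and column coordinates we may assume that $u_0=v_0=e_n$ and
\[A_0=\begin{pmatrix}D&0\\0&0\end{pmatrix},\qquad D=\diag(\sigma_1,\dots,\sigma_{n-1}),\qquad\sigma_i\geq0,\qquad\sum\sigma_i^2=1.\]
Let $I=\{i\leq n-1:k\sigma_i^2<1\}$. At most $k$ indices lie outside $I$, so
\begin{equation}\label{eq:size-I}
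|I|\geq n-1-k=n-d.
\end{equation}

For $\alpha,\beta\in\C^{n-1}$ supported on $I$, set
\[u=\begin{pmatrix}\alpha\\1\end{pmatrix},\qquad v=\begin{pmatrix}\beta\\1\end{pmatrix},\qquad A=\begin{pmatrix}D&-D\beta\\-\alpha^TD&\alpha^TD\beta\end{pmatrix}.\]
These points form a complex submanifold $T\subset Z$ of dimension $2|I|$ passing through $p$. On $T$ we have
\[q:=\frac{\|u\|^2\|v\|^2}{\|A\|^{2k}}=1+\sum_{i\in I}(1-k\sigma_i^2)\big(|\alpha_i|^2+|\beta_i|^2\big)+O\big(\|(\alpha,\beta)\|^4\big),\]
so $q>1$ on a punctured neighborhood of $p$ in $T$.

By \eqref{eq:rank-one}, on $\widetilde W\cap T$ we have $\nabla f(A)=\lambda\cdot uv^T$, where $\lambda=\partial f/\partial x_{nn}$ is holomorphic. Therefore
\[|\lambda|^2\cdot q=h\leq h(p)=|\lambda(p)|^2\qquad\text{on }\widetilde W\cap T.\]
It follows that $|\lambda|$ has a strict local maximum at $p$ on the analytic set $\widetilde W\cap T$. By the maximum modulus principle, $p$ is an isolated point of this set. Since $Z$ is smooth, we conclude that
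\begin{equation}\label{eq:codim}
\codim_Z\widetilde W\geq\dim T=2|I|\geq2(n-d).
\end{equation}
This proves (a).

\subsection{The proof of Theorem~\ref{thm:tangency}(b)}

Assume that $\widetilde W$ has codimension $2(n-d)$. If $d=1$, then $\nabla f$ is a constant matrix of rank one, and $f$ is special. We therefore assume that $k\geq1$. Let $Y$ be the closure of $W$ in $M$, so that
\begin{equation}\label{eq:codim-Y}
\codim_MY=2(n-d)+1=2(n-k)-1.
\end{equation}
On $Y$ the form $f$ vanishes, and $\nabla f$ has rank at most one.

\begin{lemma}\label{lem:contains}
We have $O_k\subset Y$.
\end{lemma}

\begin{proof}
By \eqref{eq:codim}, equality holds in \eqref{eq:size-I}. So $k$ of the numbers $\sigma_i^2$ are at least $1/k$, the others vanish, and $A_0$ has rank $k$. Let $Z_k\subset Z$ be the preimage of $O_k$. It is a bundle over $O_k$ with fiber $\PP^{n-d}\times\PP^{n-d}$, and it meets $\widetilde W$ at $p$. Since $Z$ is smooth,
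\[\dim_p(\widetilde W\cap Z_k)\geq\dim Z_k-2(n-d)=\dim O_k.\]
Near $p$ we have $\nabla f(A)\neq0$, so \eqref{eq:rank-one} shows that the projection $\widetilde W\to Y$ is injective there. Hence $\dim(Y\cap O_k)=\dim O_k$, and the lemma follows because $O_k$ is irreducible.
\end{proof}

\begin{lemma}\label{lem:product}
We have $f=[\eps\,|\,\omega]$ for some $\eps,\omega\in\bw^dV^*$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:contains}, $f$ vanishes on $O_{d-1}$, so it is a linear combination of $d\times d$ minors. Let $\tau\in\bw^dV^*\otimes\bw^dV^*$ be the corresponding tensor. We view it as a polynomial $\tau(a;b)$ in the vectors $a=(a_1,\dots,a_d)$ and $b=(b_1,\dots,b_d)$. For $z=a_1b_1^T+\dots+a_kb_k^T$, formula \eqref{eq:CB} gives
\begin{equation}\label{eq:gradient}
a_d^T\cdot\nabla f(z)\cdot b_d=\tau(a;b).
\end{equation}
Since $z\in Y$, this bilinear form in $(a_d,b_d)$ has rank at most one. By antisymmetry, the same holds for every pair $(a_i,b_j)$ when the other vectors are fixed.

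On a small polydisc where $\tau\neq0$, it follows that every mixed second derivative of $\log\tau$, taken in one coordinate of $a$ and one coordinate of $b$, is zero. Hence $\tau(a;b)\,\tau(a';b')=\tau(a;b')\,\tau(a';b)$ on this polydisc, and therefore everywhere. Fixing $(a';b')$ with $\tau(a';b')\neq0$, we obtain $\tau=\eps\otimes\omega$.
\end{proof}

\begin{lemma}\label{lem:hessian}
Let $z\in O_k$ be a point with $\nabla f(z)=uv^T\neq0$. Then the Hessian of $f$ at $z$ vanishes identically on the space $M_{u,v}=\{B\in M:u^TB=0,\ Bv=0\}$.
\end{lemma}

\begin{proof}
Choose a column $u(A)$ and a row $v(A)^T$ of $\nabla f(A)$ which are non-zero at $z$. By \eqref{eq:rank-one}, the equations $A\,v(A)=0$ and $A^Tu(A)=0$ hold on $Y$. Differentiating them at $z$, we see that the Zariski tangent space $T_zY$ is contained in
\[L=\{B\in M:Bv\in\im(z),\ B^Tu\in\im(z^T)\}.\]
Since $zv=0$ and $z^Tu=0$, these conditions ask for the vanishing of one row and one column of the $(n-k)\times(n-k)$ matrix induced by $B$ from the kernel to the cokernel of $z$. Thus $L$ has codimension $2(n-k)-1$, and \eqref{eq:codim-Y} forces $T_zY=L$. In particular $M_{u,v}\subset T_zY$.

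The map $\nabla f$ sends $Y$ into $\ol{O}_1$. So for $B\in M_{u,v}$, the derivative of $\nabla f$ at $z$ in the direction $B$ is tangent to $O_1$ at $uv^T$, and has the form $u\,v'^T+u'\,v^T$. Such a matrix pairs to zero with every element of $M_{u,v}$.
\end{proof}

To finish the proof, suppose that neither $\eps$ nor $\omega$ is decomposable. By Lemma~\ref{lem:forms}(a), there are vectors $a_1,\dots,a_{k-1}$ and $b_1,\dots,b_{k-1}$ for which the $2$-forms
\[\eps'=\eps(a_1,\dots,a_{k-1},-,-),\qquad\omega'=\omega(b_1,\dots,b_{k-1},-,-)\]
have rank at least four. Choose $a_k,b_k$ so that $u=\eps'(a_k,-)$ and $v=\omega'(b_k,-)$ are non-zero. A $2$-form of rank at least four does not vanish on a hyperplane. So we can find $a,a'\in\ker u$ and $b,b'\in\ker v$ with
\begin{equation}\label{eq:nonzero}
\eps'(a,a')\cdot\omega'(b,b')\neq0.
\end{equation}

For $t\neq0$, the matrix $z_t=a_1b_1^T+\dots+a_{k-1}b_{k-1}^T+t\,a_kb_k^T$ has rank $k$, and $\nabla f(z_t)=t\,uv^T$ by \eqref{eq:gradient}. The matrices $ab^T$ and $a'b'^T$ lie in $M_{u,v}$, so by Lemma~\ref{lem:hessian} the Hessian of $f$ at $z_t$ vanishes on this pair. By continuity the same is true at $z_0$. But by \eqref{eq:CB}, its value at $z_0$ is the left side of \eqref{eq:nonzero}. This contradiction proves Theorem~\ref{thm:tangency}(b).

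\section{The case of column-homogeneous factorizations}\label{sec:homogeneous}

In this section $(\ph,\psi)$ is a reduced column-homogeneous factorization of size $m$, with degrees ordered so that $d_1\leq\dots\leq d_m$. Both $\ph$ and $\psi$ vanish at the origin, so the integer $\rho$ in \eqref{eq:rho} satisfies $0<\rho<m$. We put $r=m-\rho$, which is the rank of $\ph$ along $O_{n-1}$. Taking degrees in \eqref{eq:rho} gives
\begin{equation}\label{eq:sum-degrees}
d_1+\dots+d_m=\rho\cdot n.
\end{equation}

\subsection{The proof of Theorem~\ref{thm:main}(a)}

\begin{lemma}\label{lem:count}
Let $0<d<n$. Suppose that for some $A\in O_{n-1}$, the kernel of $\ph(A)$ contains a non-zero vector supported on $\{j:d_j\leq d\}$.
\begin{itemize}
\item[(a)] We have $r\geq n-d$.
\item[(b)] If $r=n-d$, then $d_j\geq d$ for all $j$. Moreover, $x^T\ph y$ is special for all $x\in\C^m$ and all $y\in\C^m$ supported on $\{j:d_j=d\}$.
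\end{itemize}
\end{lemma}

\begin{proof}
Let $\mc{Y}=\bigoplus_jS_{d-d_j}\subset S^m$, and let $\mc{P}=\C^m\times\mc{Y}$. For $(x,y)\in\mc{P}$, the polynomial $f_{x,y}=x^T\ph y$ is a form of degree $d$. Consider
\[\mc{I}=\{(A,x,y)\in O_{n-1}\times\mc{P}: x^T\ph(A)=0,\ \ph(A)y(A)=0,\ \nabla f_{x,y}(A)\neq0\}.\]
The kernel vector in the hypothesis equals $y(A)$ for some $y\in\mc{Y}$, because $A\neq0$. So $\mc{I}$ is non-empty by Lemma~\ref{lem:smooth}(b). By Lemma~\ref{lem:smooth}(a), each of the two closed conditions defining $\mc{I}$ is the vanishing of a section of a vector bundle of rank $r$. Hence an irreducible component $\mc{C}$ of $\mc{I}$ has codimension at most $2r$.

Let $\pi:\mc{C}\to\mc{P}$ be the projection. By Lemma~\ref{lem:smooth}(b), its fiber over $(x,y)$ is contained in $\Tan(f_{x,y})$. Theorem~\ref{thm:tangency}(a) now gives
\[\dim O_{n-1}+\dim\mc{P}-2r\ \leq\ \dim\mc{C}\ \leq\ \dim\ol{\pi(\mc{C})}+\dim O_{n-1}-2(n-d),\]
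which proves (a).

If $r=n-d$, then $\pi$ is dominant and its general fiber has codimension exactly $2(n-d)$ in $O_{n-1}$. By Theorem~\ref{thm:tangency}(b), $f_{x,y}$ is special for general $(x,y)$. Since special forms make up a closed set, this holds for all $(x,y)\in\mc{P}$.

Suppose finally that $d_j<d$. Then $x_{11}^{d-d_j}\ph_{ij}$ is special for every $i$, so it vanishes on $O_{d-1}$. As $d-1\geq1$ and $O_{d-1}$ is irreducible, $\ph_{ij}$ vanishes there as well. Its degree is less than $d$, so $\ph_{ij}=0$. Thus the $j$th column of $\ph$ is zero, contradicting \eqref{eq:rho}.
\end{proof}

\begin{lemma}\label{lem:jump}
There is a point $A\in O_{n-1}$ at which the first $r$ columns of $\ph(A)$ are linearly dependent.
\end{lemma}

\begin{proof}
Otherwise, $\ker\ph(A)$ projects isomorphically onto the last $\rho$ coordinates for every $A\in O_{n-1}$. So there is a regular map $y:O_{n-1}\to\C^m$ with $\ph y=0$ and $y_m=1$. By normality its coordinates lie in $R$. We lift it to a vector $y\in S^m$ with $y_m=1$, and we have $\ph y=\Delta w$ for some $w\in S^m$. Applying $\psi$ gives $y=\psi w$, which is impossible because $\psi$ vanishes at the origin.
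\end{proof}

We now take $d=d_r$. Lemmas~\ref{lem:jump} and~\ref{lem:count}(a) give
\begin{equation}\label{eq:first}
m-\rho\geq n-d.
\end{equation}
Next consider $(\psi^T,\ph^T)$, whose degrees are $n-d_j$. For $A\in O_{n-1}$, the matrix $\psi(A)^T$ has rank $\rho$, and its kernel has dimension $r$. So this kernel contains a non-zero vector whose first $r-1$ coordinates vanish. Such a vector is supported on $\{j:n-d_j\leq n-d\}$, and Lemma~\ref{lem:count}(a) gives
\begin{equation}\label{eq:second}
\rho\geq d.
\end{equation}
Adding \eqref{eq:first} and \eqref{eq:second}, we obtain $m\geq n$.

\subsection{The proof of Theorem~\ref{thm:main}(b)}

Suppose that $m=n$. Then \eqref{eq:first} and \eqref{eq:second} are equalities. By Lemma~\ref{lem:count}(b) we have $d_j\geq d=\rho$ for all $j$, and \eqref{eq:sum-degrees} shows that all the $d_j$ are equal to $d$. Hence $(\psi,\ph)$ is column-homogeneous as well, and after exchanging $\ph$ and $\psi$ if necessary we may assume that
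\[\rho=d\leq n/2.\]

By Lemma~\ref{lem:count}(b), the form $x^T\ph y$ is special for all $x,y\in\C^n$. As $\C^n\times\C^n$ is irreducible, all of these forms lie in one of the two closed sets described in Section~\ref{subsec:minors}. The conclusion of the theorem is unchanged by the substitution $X\mapsto X^T$, so we may assume that it is the set in which $\eps$ is decomposable.

View $x^T\ph y\in\bw^dV^*\otimes\bw^dV^*$ as a matrix of rank one over the factorial ring $\C[x,y]$. It is the product of a column and a row over this ring, so
\[x^T\ph y=[\eps(x,y)\,|\,\omega(x,y)].\]
Here $\eps$ and $\omega$ are bihomogeneous polynomial maps whose bidegrees add up to $(1,1)$, and $\eps$ takes decomposable values. We will repeatedly use that
\begin{equation}\label{eq:invertible}
\ph(A)\text{ is invertible if and only if }A\text{ is invertible}.
\end{equation}

\smallskip

\noindent\emph{Step 1: either $\ph$ is as in {\upshape(i)}, or $\omega$ is constant and not decomposable.} If $\eps$ were constant, then by \eqref{eq:decomposable} the matrix $\ph$ would depend only on $d<n$ linear combinations of the rows of $X$. This contradicts \eqref{eq:invertible}. The same argument with columns shows that $\omega$ cannot be a constant decomposable form.

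Suppose that $\eps=\eps(x)$ and $\omega=\omega(y)$ are linear. Both are injective, because $\det(\ph)\neq0$. So the image of $\eps$ is an $n$-dimensional space of decomposable forms. By \eqref{eq:dim-E} and $d\leq n/2$, this forces $d=1$. Then $x^T\ph y=\eps(x)^TX\omega(y)$, so $\ph=PXQ$ with $P,Q$ invertible. In the same way, if $\eps=\eps(y)$ and $\omega=\omega(x)$ are linear, then $\ph=PX^TQ$.

From now on $\omega$ is constant and not decomposable, and $\eps$ is bilinear. In particular, $d\geq2$ and $n\geq4$. For $y\neq0$, let
\[E_y=\{\eps(x,y):x\in\C^n\},\]
which is a linear space of decomposable forms. By \eqref{eq:invertible},
\begin{equation}\label{eq:no-zero}
\text{the forms }[\eta\,|\,\omega]\text{ with }\eta\in E_y\text{ have no common zero in }\GL_n(\C).
\end{equation}

\smallskip

\noindent\emph{Step 2: $d=2$ and $\omega$ is non-degenerate.} If $n=4$ this is clear, since then $d=2$ and $\omega$ is not decomposable. Let $n\geq5$, so that $d\leq n-3$, and consider the two possibilities in \eqref{eq:two-types}.

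Suppose that $E_y\subseteq\bw^d\Gamma$ with $\dim\Gamma=d+1$. By Lemma~\ref{lem:forms}(c), there is an invertible $A$ such that $\omega$ vanishes on $A^T\Gamma$. By \eqref{eq:decomposable}, this contradicts \eqref{eq:no-zero}. Therefore
\begin{equation}\label{eq:Ey}
E_y\subseteq\ell_1\wedge\dots\wedge\ell_{d-1}\wedge V^*
\end{equation}
for some independent $\ell_i$. If $\omega(b_1,\dots,b_{d-1},-)=0$ for some independent vectors $b_i$, then an invertible $A$ with $A^T\ell_i=b_i$ again contradicts \eqref{eq:no-zero}. So there are no such vectors. By Lemma~\ref{lem:forms}(b) we get $d=2$, and $\omega$ is non-degenerate.

\smallskip

In particular $n$ is even, and $\omega(b,b')=b^TJb'$ for an invertible skew-symmetric matrix $J$. By \eqref{eq:decomposable} we have $[\ell\wedge\ell'\,|\,\omega]=\ell^TXJX^T\ell'$. Hence
\[\ph=\Phi(XJX^T),\]
where $\Phi(B)$ is a matrix of linear forms in a skew-symmetric $n\times n$ matrix $B$. Every such $B$ can be written as $AJA^T$, so \eqref{eq:rho} gives $\det\Phi(B)=c'\Pf(B)^2$ with $c'\neq0$.

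\smallskip

\noindent\emph{Step 3: the case $n\geq6$.} By \eqref{eq:Ey}, for each $y\neq0$ we have $E_y\subseteq\gamma\wedge V^*$ for some non-zero $\gamma\in V^*$. We claim that equality holds. Otherwise $E_y\subseteq\gamma\wedge H$ for a hyperplane $H\subset V^*$ containing $\gamma$. There is an invertible skew-symmetric matrix $B=AJA^T$ with $\gamma^TBH=0$, and this contradicts \eqref{eq:no-zero}.

So the spaces $E_y$ form a vector bundle of rank $n-1$ on $\PP^{n-1}$. The line $\C\gamma$ is recovered as $\{\ell:\ell\wedge E_y=0\}$, so it depends on $[y]$ through a morphism $\PP^{n-1}\to\PP(V^*)$. This morphism is not constant, since otherwise $\Phi(B)$, and with it $\Pf(B)^2$, would depend only on the row vector $\gamma^TB$. It is therefore finite, and it is given by a vector $\gamma(y)$ of forms of positive degree with no common non-trivial zero.

The arguments for \eqref{eq:no-zero} and \eqref{eq:Ey} apply equally with the roles of $x$ and $y$ exchanged. They yield a second such vector $\gamma'(x)$, and $\eps(x,y)$ is divisible by both $\gamma(y)$ and $\gamma'(x)$. Hence
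\[\eps(x,y)=\lambda(x,y)\cdot\gamma'(x)\wedge\gamma(y),\]
where $\lambda$ is regular off the locus $\gamma'(x)\wedge\gamma(y)=0$. By finiteness this locus has codimension at least two in $\C^n\times\C^n$, so $\lambda$ is a polynomial. Comparing bidegrees, we see that $\lambda$ is constant and that $\gamma,\gamma'$ are linear isomorphisms. Thus $\Phi(B)=PBQ$ with $P,Q$ invertible, and $\ph$ is as in (ii).

\smallskip

\noindent\emph{Step 4: the case $n=4$.} Here $\Pf(B)$ is a non-degenerate quadric in six variables. By Lemma~\ref{lem:smooth}(a), $\Phi$ has rank at most two where $\Pf$ vanishes. So $\Psi=\adj(\Phi)/(c'\Pf)$ is a matrix of linear forms with $\Phi\Psi=\Psi\Phi=\Pf\cdot I_4$, and $\psi$ is a scalar multiple of $\Psi(XJX^T)$.

The pair $(\Phi,\Psi)$ makes $\C^4\oplus\C^4$ a $\mathbb{Z}/2$-graded module over the Clifford algebra of the quadric. This algebra has exactly two simple graded modules. Both have dimension eight, and they differ by a shift of parity (see \cite{BEH}). One of them is given by the pair $(B,\Pf(B)B^{-1})$. Hence one of $\Phi,\Psi$ is equal to $PBQ$ with $P,Q\in\GL_4(\C)$, and one of $\ph,\psi$ is as in (ii). This completes the proof of Theorem~\ref{thm:main}.

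\section{The case of odd $n$}\label{sec:odd}

In this section $n$ is odd, and we no longer assume that factorizations are homogeneous.

\subsection{The proof of Theorem~\ref{thm:bergman}(a)}

We begin with two factors.

\begin{lemma}\label{lem:two}
Let $(\ph,\psi)$ be a matrix factorization of size $n$ such that every product $\ph_{ij}\psi_{jl}$ has degree at most $n$. Then one of the following holds.
\begin{itemize}
\item[(a)] One of $\ph,\psi$ equals $PXQ$ or $PX^TQ$, with $P,Q\in\GL_n(\C)$.
\item[(b)] We have $\im(\ph)=S\cdot U+\Delta\cdot S^n$ for a linear subspace $U\subseteq\C^n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d_j$ be the largest degree of an entry in the $j$th column of $\ph$. The entries in the $j$th row of $\psi$ then have degree at most $n-d_j$. Keeping only the terms of degree $d_j$ in this column, and of degree $n-d_j$ in this row, we get a column-homogeneous factorization $(\ph^0,\psi^0)$ of $\Delta$. By Lemma~\ref{lem:split} and Theorem~\ref{thm:main}(a), either it is reduced, or $d_j\in\{0,n\}$ for all $j$.

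In the first case, Theorem~\ref{thm:main}(b) shows that one of $\ph,\psi$ equals $P(\Theta+C)Q$, where $\Theta\in\{X,X^T\}$ and $C$ is a constant matrix. By \eqref{eq:rho}, the polynomial $\det(\Theta+C)$ is homogeneous. Its part of degree $n-1$ is $\tr(\adj(\Theta)C)$, and the entries of $\adj(\Theta)$ are linearly independent. So $C=0$, and (a) holds.

In the second case, let $U$ be the span of the columns of $\ph$ with $d_j=0$. Clearly $S\cdot U+\Delta\cdot S^n\subseteq\im(\ph)$. The rows of $\psi$ with $d_j=n$ are constant and linearly independent. Since $\psi\ph=\Delta I_n$, they vanish on $U$, and by counting dimensions they cut out $U$. They also map $\im(\ph)$ into $\Delta\cdot S$, which gives the reverse inclusion.
\end{proof}

Let \eqref{eq:many} be a maximal factorization without cancellation. For $0<t<s$, Lemma~\ref{lem:two} applies to the pair $(\ph_1\cdots\ph_t,\ \ph_{t+1}\cdots\ph_s)$.

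Suppose first that (a) holds for some $t$. The two products are $P\Theta Q$ and $Q^{-1}\adj(\Theta)P^{-1}$, in some order, with $\Theta\in\{X,X^T\}$. The first has irreducible determinant, so it consists of a single factor. So does the second, by the theorem of Bergman \cite{bergman} that for odd $n$ the matrix $\adj(X)$ is not a product of two non-invertible $n\times n$ matrices over $S$. Thus $s=2$, and \eqref{eq:many} is a perturbation of one of the first four factorizations in \eqref{eq:five}.

Otherwise $\im(\ph_1\cdots\ph_t)=S\cdot U_t+\Delta\cdot S^n$ for all $t$, where $U_0=\C^n$ and $U_s=0$. These modules decrease strictly, so evaluating at the origin shows that the subspaces $U_t$ do too. Choose $P\in\GL_n(\C)$ and integers $0=k_0<k_1<\dots<k_s=n$ such that $U_t$ is spanned by the last $n-k_t$ columns of $P$. The injective maps $\ph_1\cdots\ph_t$ and $PE_1\cdots E_{k_t}$ have the same image, so
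\[\ph_1\cdots\ph_t=PE_1\cdots E_{k_t}Q_t\qquad\text{with }Q_t\in\GL_n(S),\quad Q_0=Q_s=P^{-1}.\]
Hence $\ph_t=Q_{t-1}^{-1}E_{k_{t-1}+1}\cdots E_{k_t}Q_t$. Maximality forces $k_t=t$, and \eqref{eq:many} is a perturbation of $E_1\cdots E_n$.

\subsection{The proof of Theorem~\ref{thm:bergman}(b)}

Let $B$ be the upper left $2\times2$ block of $\adj(X)$, and let $\mu$ be the minor of $X$ on the rows and columns $3,\dots,n$. Jacobi's identity says that $\det(B)=\mu\Delta$, so
\[\Delta=\det(B)+(1-\mu)\Delta.\]
The Koszul construction of \cite{BGS} turns this expression into the matrix factorization of size four
\[\ph=\begin{pmatrix}B&(1-\mu)I_2\\-\Delta I_2&\adj(B)\end{pmatrix},\qquad\psi=\begin{pmatrix}\adj(B)&-(1-\mu)I_2\\\Delta I_2&B\end{pmatrix}.\]
For any $n\geq3$, the matrix $\ph$ has rank two at the origin, and it vanishes at $A_1=\diag(0,0,1,\dots,1)$.

For $n\geq5$ consider
\[\Delta\cdot I_n=(\ph\oplus I_{n-4})\cdot(\psi\oplus\Delta I_{n-4}).\]
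The determinant of a non-invertible factor is divisible by $\Delta$, so this can be refined to a maximal factorization. One of its proper partial products $\ph_1\cdots\ph_t$ is $\ph\oplus I_{n-4}$, which has rank $n-2$ at the origin and rank $n-4$ at $A_1$.

A perturbation does not change the rank of a partial product at any point of $M$. In a standard factorization, each proper partial product either vanishes at the origin or has constant rank on $\{\Delta=0\}$. So our factorization is not a perturbation of a standard one. Perturbations preserve maximality, so by part (a) none of its perturbations is without cancellation.

\section{A related hypersurface}\label{sec:pfaffian}

Let $n\geq4$ be even, and let $B$ be the generic skew-symmetric $n\times n$ matrix. We define reduced column-homogeneous factorizations of $\Pf(B)$ as before, with the degree $n/2$ in place of $n$.

\begin{corollary}
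Every reduced column-homogeneous matrix factorization $(\Phi,\Psi)$ of $\Pf(B)$ has size at least $n$. If its size is $n$, then one of $\Phi,\Psi$ equals $PBQ$ with $P,Q\in\GL_n(\C)$.
\end{corollary}

\begin{proof}
Fix a skew-symmetric complex matrix $J_0$ with $\Pf(J_0)=1$. The substitution $B=XJ_0X^T$ turns $(\Phi,\Psi)$ into a reduced column-homogeneous factorization of $\Delta$, so the bound follows from Theorem~\ref{thm:main}(a).

If the size is $n$, then one of the substituted matrices equals $P\Theta Q$ as in Theorem~\ref{thm:main}(b). It is invariant under $X\mapsto Xg$ for all $g$ in the symplectic group $G=\{g:gJ_0g^T=J_0\}$. Taking $g=-I_n$ excludes case (i). Since $G$ acts non-trivially on skew-symmetric matrices, we also have $\Theta\neq X^TJX$. So $\Theta=XJX^T$ with $J$ fixed by $G$. Then $J$ is a multiple of $J_0$ by Schur's lemma. As every skew-symmetric matrix has the form $AJ_0A^T$, the conclusion follows.
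\end{proof}

\end{document}
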